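\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks[3]

\title[Random vectors with and without symmetries]
{The central limit problem for random vectors with and without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
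E.\ Meckes and M.\ Meckes bounded the distance from normal of a linear
functional of a random vector which is invariant under the reflections of a
tight frame. Their bound involves the square root of a Lyapunov ratio. We show
that for log-concave vectors no symmetry is needed: every isotropic
log-concave vector has a tight frame for which such a bound holds in every
direction, and in total variation. In this generality the square root is
optimal. When the reflection symmetry is present, we remove the square roots
from the original bound without any convexity assumption, and for log-concave
vectors we prove an optimal fourth order bound in total variation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\in\R^n$, $n\ge2$, be an \emph{isotropic} random vector, meaning that
$\E X=0$ and $\Cov X=I$. For $\theta\in S^{n-1}$ put
$$W_\theta=\ip{X}{\theta}.$$
The example to keep in mind is the uniform distribution on a convex body, or
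more generally a \emph{log-concave} vector, one whose density has a concave
logarithm. We ask how the distance between $W_\theta$ and a standard normal
variable $Z$ can be read off from a given $\theta$.

For independent coordinates, the Berry--Esseen theorem answers this in terms
of $\sum|\theta_i|^3$. E.\ Meckes and M.\ Meckes \cite{MM} found that symmetry
can take the place of independence. Unit vectors $u_1,\dots,u_m$ form a
\emph{normalized tight frame} if $\frac nm\sum u_i\otimes u_i=I$. Given such a
frame, write $x_{(i)}=\ip{x}{u_i}$ and
$$L_p(\theta)=\frac nm\sum_{i=1}^m|\theta_{(i)}|^p,\qquad
Q_\theta=\frac nm\sum_{i=1}^m\theta_{(i)}^2X_{(i)}^2,\qquad
\gamma=\max_i\E|X_{(i)}|^3 .$$
The main theorem of \cite{MM} says that if the law of $X$ is invariant under
reflection in each hyperplane $u_i^\perp$, then
\begin{equation}\label{E:MM}
d_K(W_\theta,Z)\le2\sqrt{\Var Q_\theta}+(8/\pi)^{1/4}\sqrt{\gamma L_3(\theta)}.
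\end{equation}
For log-concave $X$ the right side is at most $C\sqrt{L_3(\theta)}$, by
Proposition \ref{T:KLS} below.

Later work has gone in two directions. One keeps $\theta$ fixed and sharpens
\eqref{E:MM} for particular symmetries, chiefly for \emph{unconditional}
vectors, where the frame is the standard basis \cite{K09,GS,M09}. The other
drops symmetry and takes $\theta$ uniformly at random. Klartag \cite{K07}
proved that most marginals of any isotropic log-concave vector are nearly
normal. Improving on Bobkov, Chistyakov and G\"otze \cite{BCG}, he has recently
shown that their typical Kolmogorov distance from normal is at most $C/n$
\cite{K26}. Results of this second kind do not describe the exceptional
directions.

Our first main result removes the symmetry hypothesis from \eqref{E:MM} for
log-concave vectors, and still treats every direction. Its proof depends on
the recent solution of the Kannan--Lov\'asz--Simonovits conjecture
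\cite{BKL}. The other two main results keep the symmetry, for an arbitrary
frame, and give the optimal order of the error, first for general and then for
log-concave distributions.

Section \ref{S:statements} states the results and compares them with earlier
ones. Section \ref{S:background} recalls the tools that we borrow. The first
main theorem and its consequences are proved in Section \ref{S:proof-1}, and
the theorems on reflections in Section \ref{S:reflections}.

\subsection*{Notation}

We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms and $\preceq$
for the order on symmetric matrices. The Kolmogorov distance $d_K$ is the
uniform distance between distribution functions. The total variation distance
$d_{TV}$ is normalized as the $L_1$ distance between densities, and
$$\delta(\theta)=d_{TV}(W_\theta,Z).$$
The variable $Z$ is independent of everything else, $\varphi_v$ is the density
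of $\sqrt vZ$, and $\varphi=\varphi_1$. For a function $G$ on $\R$ we put
$G_v(x)=\E G(x+\sqrt vZ)$. The letters $c,C$ and the constants implied by
$O(\cdot)$ are positive and absolute, and may change from line to line.

\section{Statements of results}\label{S:statements}

\begin{thm}\label{T:main}
Let $X$ be isotropic and log-concave. There is a normalized tight frame
$u_1,\dots,u_m$, depending on $X$, such that for every $\theta\in S^{n-1}$,
$$d_{TV}(W_\theta,Z)\le C\sqrt{\frac nm\sum_{i=1}^m|\ip{\theta}{u_i}|^3}.$$
\end{thm}

Thus every convex body has a substitute for the coordinate axes of a product
measure. Whatever the frame, $L_3$ has mean of order $n^{-1/2}$ on the sphere,
so the theorem contains the central limit theorem for convex bodies. For a
uniformly random direction the resulting rate $n^{-1/4}$ is weaker than that of
\cite{K26}. As a bound valid for all $\theta$, however, it is optimal.

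\begin{prop}\label{T:sharp}
Let $d\ge2$ and $n=d(d+1)/2$. There is an isotropic log-concave $X\in\R^n$
such that for every normalized tight frame, some $\theta\in S^{n-1}$ satisfies
$$L_3(\theta)\le C/d\qquad\text{and}\qquad d_K(W_\theta,Z)\ge c/\sqrt d.$$
\end{prop}

The frame in Theorem \ref{T:main} is not explicit, but it can be eliminated by
averaging.

\begin{cor}\label{T:explicit}
Let $X$ be isotropic and log-concave, and let $\theta\in S^{n-1}$.
\begin{enumerate}
\item If $\epsilon_1,\dots,\epsilon_n$ are independent random signs, then
$$\E\,\delta(\epsilon_1\theta_1,\dots,\epsilon_n\theta_n)^2\le C\|\theta\|_3^3.$$
\item If $y_1,\dots,y_N$ is a normalized tight frame with
$|\ip{y_j}{y_k}|\le\eta$ for $j\ne k$, then
$$\frac1N\sum_{j=1}^N\delta(y_j)^2\le C\Big(\frac nN+\sqrt\eta\Big).$$
\item If the law of $X$ is invariant under a compact group $\cG\subset O(n)$
with Haar probability measure $dg$, then
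$$\delta(\theta)^2\le Cn\max_{u\in S^{n-1}}\int_{\cG}|\ip{g\theta}{u}|^3\,dg.$$
\end{enumerate}
\end{cor}

When $n$ is a power of $4$ there are $n/2+1$ explicit orthonormal bases with
inner products $\pm n^{-1/2}$ between different bases \cite{CCKS}. By part (2),
any $K\le n^{1/4}$ of them give a fixed list of $Kn$ directions which contains,
for every isotropic convex body, a direction with $\delta\le CK^{-1/2}$. Part
(3) applies to symmetry groups which contain no reflections at all.

\medskip

We now return to the setting of \cite{MM}. Without any further hypothesis, both
square roots in \eqref{E:MM} can be removed.

\begin{thm}\label{T:general}
Let $u_1,\dots,u_m$ be a normalized tight frame, and let $X$ be an isotropic
random vector whose law is invariant under reflection in each $u_i^\perp$. Then
for every $\theta\in S^{n-1}$,
$$d_K(W_\theta,Z)\le C\big(\Var Q_\theta+\gamma L_3(\theta)\big).$$
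\end{thm}

Up to constants, this also implies the estimate of \cite[Theorem 1]{MM} for
bounded vectors. For the standard basis it is due to Goldstein and Shao
\cite{GS}, with explicit constants. For a single orbit of the symmetric group,
the main step of the proof is a case of Bolthausen's combinatorial central
limit theorem \cite{Bolthausen}; see \cite{TYD} for products of symmetric
groups.

For log-concave vectors the error is smaller still, and it can be measured in
total variation.

\begin{thm}\label{T:logconcave}
In the setting of Theorem \ref{T:general}, suppose that $X$ is log-concave.
Then for every $\theta\in S^{n-1}$,
$$c|\E W_\theta^3|-CL_4(\theta)\le d_{TV}(W_\theta,Z)
\le C\big(|\E W_\theta^3|+L_4(\theta)\big)\le CL_3(\theta).$$
\end{thm}

\begin{cor}\label{T:examples}
Let $X$ be isotropic and log-concave, and let $\theta\in S^{n-1}$.
\begin{enumerate}
\item If $X$ is unconditional, then $\delta(\theta)\le C\|\theta\|_4^4$.
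\item If $X$ has the symmetries of a centered regular simplex with vertices
$v_1,\dots,v_{n+1}\in S^{n-1}$, then
$$\delta(\theta)\le C\Big|\sum_{i=1}^{n+1}\ip{\theta}{v_i}^3\Big|
+C\sum_{i=1}^{n+1}\ip{\theta}{v_i}^4 .$$
\end{enumerate}
\end{cor}

Klartag \cite{K09} proved part (1) for the Kolmogorov distance. For the main
diagonal, M.\ Meckes \cite{M09} noted that this gives a total variation bound
of order $\sqrt{\log n/n}$, and that this might not be sharp. The correct order
is $1/n$. Indeed, part (1) is sharp for every $\theta$, since for the cube
$0<\E e^{\ii W_\theta}\le\exp(-\frac12-\frac1{20}\|\theta\|_4^4)$. For the
uniform measure on the simplex, \cite{M09} gives
$\delta(\theta)\le C(\sum|\ip{\theta}{v_i}|^3)^{1/2}$, which is typically of
order $n^{-1/4}$. The bound in part (2) is typically of order $1/n$. Variance
estimates for log-concave measures with reflection symmetries were obtained
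by Barthe and Cordero-Erausquin \cite{BC}.

\section{Background on log-concave vectors}\label{S:background}

The following facts can be found in \cite{BGVV}. Linear images and
convolutions of log-concave laws are log-concave. A log-concave density $p$ on
$\R$ with mean $0$ and variance $1$ satisfies $p\le1$ and
$p(x)\le Ce^{-c|x|}$. In particular each of its moments is bounded by a
constant. Since $p$ is unimodal,
\begin{equation}\label{E:shift}
\|p(\cdot+y)-p\|_1\le2|y|.
\end{equation}

The \emph{Poincar\'e constant} of a random vector $\xi$ is the least $\lambda$
such that $\Var f(\xi)\le\lambda\E|\nabla f(\xi)|^2$ for all locally Lipschitz
$f$. For a pair of independent vectors it is the larger of the two constants,
and an $L$-Lipschitz map multiplies it by at most $L^2$. The next result is
\cite[Theorem 1.1]{BKL}, whose proof builds on a criterion of Song and Zhang;
see also \cite{BK}. Theorem \ref{T:general} does not use it.

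\begin{prop}[Bizeul--Klartag--Lehec]\label{T:KLS}
There is an absolute constant $C_0\ge1$ such that every isotropic log-concave
vector has Poincar\'e constant at most $C_0$.
\end{prop}

We also use Eldan's stochastic localization \cite{Eldan}, in the form described
in \cite{KL}. It was applied to central limit theorems for sums in \cite{EMZ}.
Let $X$ be log-concave, and let $Y_s$ be the sum of $sX$ and an independent
standard Brownian motion. Let $\mu_s$ be the law of $X$ given $(Y_r)_{r\le s}$.
Its density with respect to the law of $X$ is proportional to
$e^{\ip{Y_s}{x}-s|x|^2/2}$. Write $a_s$, $A_s$ and $T_s$ for its mean,
covariance and centered third moment tensor.

\begin{prop}\label{T:localization}
The measure $\mu_s$ is log-concave with Poincar\'e constant at most $1/s$, and
$0\prec A_s\preceq I/s$. For a standard Brownian motion $B_s$ in the filtration
of $Y$,
$$da_s=A_s\,dB_s,\qquad dA_s=T_s(\cdot,\cdot,dB_s)-A_s^2\,ds.$$
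As functions of $Y_1$, the moments satisfy $\nabla a_1=A_1$ and
$\nabla A_1=T_1$.
\end{prop}

Finally, let $|G|\le1$. Then $\partial_vG_v=\frac12G_v''$ and
$|G_v^{(k)}|\le Cv^{-k/2}$ for $k\le4$. Hence, for $v\ge0$ and $\bar v\ge c$,
\begin{equation}\label{E:second-diff}
|G_v-2G_{(v+\bar v)/2}+G_{\bar v}|\le C\min\{1,(v-\bar v)^2\}.
\end{equation}
This follows from Taylor's theorem if $v\ge\bar v/2$, and is trivial otherwise.

\section{Proof of Theorem \ref{T:main} and its consequences}\label{S:proof-1}

Consider finitely many vectors $x_j\in\R^n$ with weights $\rho_j\ge0$. Say that
a positive definite matrix $M$ \emph{dominates} this family if
$$\sum_j\rho_j|\ip{x_j}{u}|^3\le\ip{Mu}{u}\,|u|\qquad\text{for all }u\in\R^n.$$
A minimax argument, of the kind used for Pietsch's domination theorem, reduces
Theorem \ref{T:main} to an estimate for such families.

\begin{lemma}\label{T:duality}
Let $F:S^{n-1}\to[0,\infty)$. Suppose that $\sum\rho_jF(\theta_j)\le\tr M$
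whenever $M$ dominates a weighted family of unit vectors $\theta_j$. Then
$F\le6L_3$ for some normalized tight frame.
\end{lemma}

\begin{proof}
Fix a weighted family and put $f(u)=\sum\rho_j|\ip{\theta_j}{u}|^3$. For
$A\succeq0$, let $\Psi(A)$ be the maximum of $\int f\,d\nu$ over positive
measures $\nu$ on $S^{n-1}$ with $\int u\otimes u\,d\nu=A$. The function $\Psi$
is concave and positively homogeneous. A supergradient $M$ at $I$ therefore
satisfies $\Psi(A)\le\tr(MA)$, with equality at $A=I$. Taking $A=u\otimes u$
shows that $M+\eta I$ dominates the family for all $\eta>0$. Thus
$\sum\rho_jF(\theta_j)\le\Psi(I)$.

The measures with $\int u\otimes u\,d\nu=I$ form a compact convex set. By the
minimax theorem, one of them satisfies
$$F(\theta)\le\int|\ip{\theta}{u}|^3\,d\nu(u)$$
on any given finite set of directions. By compactness, one of them does so for
all $\theta$.

This $\nu$ has mass $n$, so the integral is at least $n^{-1/2}$ by H\"older's
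inequality. Approximating $\nu$ weakly, we find $N\ge n$ unit vectors with
$\frac nN\sum u_i\otimes u_i\preceq2I$ and
$\frac nN\sum|\ip{\theta}{u_i}|^3\ge F(\theta)/2$ for all $\theta$. The matrix
$\frac{3N}nI-\sum u_i\otimes u_i$ is positive definite with trace $2N$. By the
Schur--Horn theorem it is a sum of $2N$ orthogonal projections of rank one.
Adding the corresponding unit vectors gives the required frame, with $m=3N$.
\end{proof}

The next lemma is the heart of the proof. It bounds a third order expression by
contracting the vectors along the flow $x(t)=e^{-tM}x$, which is adapted to the
dominating matrix.

\begin{lemma}\label{T:flow}
Let $(x_j)$, $(y_j)$, $(z_j)$ be three families of nonzero vectors with the
same weights $\rho_j$, each dominated by $M$. Let $\cH$ be a separable Hilbert
space, and let $\cB:\R^n\to\cH\otimes\R^n\otimes\R^n$ be linear with
$\|\cB e\|^2\le\ip{De}{e}$ for a matrix $D\succeq0$. Let $h_j(t)\in\cH$ be
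measurable in $t$, with norm at most $1$, and put
$$I_j=\int_0^\infty\big\langle\cB Mx_j(t),\,
h_j(t)\otimes y_j(t)\otimes z_j(t)\big\rangle\,dt.$$
Then
$$\sum_j\rho_j\frac{I_j^2}{|x_j||y_j||z_j|}\le\frac13\tr(MD).$$
\end{lemma}

\begin{proof}
Call the left side $\Sigma$, and let $b_j=I_j/(|x_j||y_j||z_j|)$. For an
orthonormal basis $(e_a)$,
$$\Sigma=\sum_j\rho_jb_jI_j
=\int_0^\infty\sum_a\big\langle\cB Me^{-tM/2}e_a,\,R_a(t)\big\rangle\,dt,$$
where
$$R_a(t)=\sum_j\rho_jb_j\ip{x_j(t/2)}{e_a}\,h_j(t)\otimes y_j(t)\otimes z_j(t).$$
We apply the Cauchy--Schwarz inequality. First,
$$\int_0^\infty\sum_a\|\cB Me^{-tM/2}e_a\|^2\,dt
\le\int_0^\infty\tr(DM^2e^{-tM})\,dt=\tr(MD).$$
Next, put $N(u)=(\ip{Mu}{u}|u|)^{1/3}$. We use $2|b_jb_k|\le b_j^2+b_k^2$, the
symmetry of the summand in $j$ and $k$, and H\"older's inequality in $k$:
\begin{align*}
\sum_a\|R_a(t)\|^2&\le\sum_{j,k}\rho_j\rho_k|b_jb_k|\,
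\big|\ip{x_j(t)}{x_k}\ip{y_j(2t)}{y_k}\ip{z_j(2t)}{z_k}\big|\\
&\le\sum_j\rho_jb_j^2\,N(x_j(t))\,N(y_j(2t))\,N(z_j(2t)).
\end{align*}
Since $\frac d{dt}|x(t)|^3=-3N(x(t))^3$, we have
$\int_0^\infty N(x(t))^3dt=|x|^3/3$. By H\"older's inequality in $t$,
$$\int_0^\infty\sum_a\|R_a(t)\|^2\,dt
\le\frac13\sum_j\rho_jb_j^2|x_j||y_j||z_j|=\frac\Sigma3.$$
Thus $\Sigma^2\le\tr(MD)\,\Sigma/3$.
\end{proof}

The first application is to smooth test functions. For a random vector $\xi$
(or its law), let
$$\zeta(\xi,\theta)=\sup\big\{|\E H(\ip{\xi}{\theta})-\E H(Z')|:
H\in C^3,\ |H'''|\le1\big\},$$
where $Z'$ is normal with the same mean and variance as $\ip{\xi}{\theta}$. The
proof below is an anisotropic form of the semigroup approach to Stein's method
\cite{Barbour,Goetze}. The map $\cB$ in it is a second order Stein kernel, built
from the Poincar\'e inequality as in \cite{CFP,Fathi}.

\begin{lemma}\label{T:smooth}
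Let $\xi$ have covariance $0\prec A\preceq I$, and suppose that $A^{-1/2}\xi$
has Poincar\'e constant at most $\lambda$. If $M$ dominates the unit vectors
$\theta_j$, then
$$\sum_j\rho_j\zeta(\xi,\theta_j)^2\le\lambda^2\tr M.$$
\end{lemma}

\begin{proof}
The vectors $x_j=A^{1/2}\theta_j$ are dominated by $A^{1/2}MA^{1/2}$, whose
trace is at most $\tr M$. So we may assume that $\xi$ is isotropic and work
with vectors $x_j$ satisfying $0<|x_j|\le1$.

Let $f$ have bounded continuous Hessian. Two applications of the Poincar\'e
inequality give
\begin{align*}
\E\big[\ip{\xi}{e}f(\xi)-\ip{\nabla f(\xi)}{e}\big]
&=\E\big[\ip{\xi}{e}\big(f(\xi)-\ip{\E\nabla f(\xi)}{\xi}\big)\big]\\
&\le\lambda|e|\big(\E|\nabla^2f(\xi)|^2\big)^{1/2}.
\end{align*}
By the Riesz representation theorem, the left side equals
$\ip{\cB e}{\nabla^2f(\xi)}$ for a linear map $\cB$ into
$L_2(\xi)\otimes\R^n\otimes\R^n$ with $\|\cB e\|\le\lambda|e|$.

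Let $|H'''|\le1$, let $r=r(t)=|x|^2-|x(t)|^2$, and put
$\Phi(t)=\E H_r(\ip{\xi}{x(t)})$. Then $\Phi(0)=\E H(\ip{\xi}{x})$ and
$\Phi(\infty)=\E H(|x|Z)$. Moreover,
\begin{align*}
-\Phi'(t)&=\E\big[\ip{\xi}{Mx(t)}H_r'(\ip{\xi}{x(t)})
-\ip{x(t)}{Mx(t)}H_r''(\ip{\xi}{x(t)})\big]\\
&=\big\langle\cB Mx(t),\,H_r'''(\ip{\xi}{x(t)})\otimes x(t)\otimes x(t)\big\rangle.
\end{align*}
Now apply Lemma \ref{T:flow} with $x_j=y_j=z_j$, $D=\lambda^2I$, and a separate
function $H$ for each $j$.
\end{proof}

The second application is to the localization process. Rescale it by setting
$$P_s=sA_s,\qquad K_s=s^{3/2}T_s,\qquad D_s=8P_s(I-P_s),$$
and for a unit vector $\theta$ put
$$k_s(\theta)=K_s(\theta,\theta,P_s\theta)\in\R,\qquad
w_s(\theta)=K_s(\theta,\theta,\cdot)\in\R^n.$$
By Proposition \ref{T:localization}, $0\preceq P_s\preceq I$, so
$0\preceq D_s\preceq2I$, and
\begin{equation}\label{E:dP}
dP_s=\frac{D_s}{8s}\,ds+s^{-1/2}K_s(\cdot,\cdot,dB_s).
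\end{equation}
The proof of the next lemma shows that $K_s$ is bounded. Taking expectations in
\eqref{E:dP} therefore gives
\begin{equation}\label{E:budget}
\int_1^\infty\E D_s\,\frac{ds}s\preceq8I.
\end{equation}

\begin{lemma}\label{T:tensor}
If $M$ dominates the unit vectors $\theta_j$, then for each $s>0$,
$$\sum_j\rho_j\big(k_s(\theta_j)^2+|w_s(\theta_j)|^3\big)\le30\tr(MD_s).$$
\end{lemma}

\begin{proof}
We drop the subscript $s$. The matrix $P$ and the tensor $K$ are the second and
third moments of a centered vector $\xi$ with Poincar\'e constant at most $1$.
Let $N$ be a symmetric matrix with $|N|=1$. Put $f=\ip{\xi}{e}$ and
$g=\ip{N\xi}{\xi}$. Then $\ip{K(e,\cdot,\cdot)}{N}=\Cov(f,g)$, $\E\nabla g=0$
and $\E|\nabla g|^2\le4$. Apply the Cauchy--Schwarz inequality to each of the
positive semidefinite forms $\Cov(f,g)$ and
$\E\ip{\nabla f}{\nabla g}-\Cov(f,g)$. This gives
$$|K(e,\cdot,\cdot)|^2\le4\ip{Pe}{e},\qquad
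|K(e,\cdot,\cdot)|^2\le4\ip{(I-P)e}{e}.$$
Using the first bound for $(I-P)e$ and the second for $Pe$, we obtain
\begin{equation}\label{E:slot}
|K(e,\cdot,\cdot)|^2\le\ip{De}{e}.
\end{equation}

Suppose that a trilinear form $\tilde K$ satisfies \eqref{E:slot} with $e$ in
any of its three arguments. Write
$\tilde K(x,y,z)=-\int_0^\infty\frac d{dt}\tilde K(x(t),y(t),z(t))\,dt$ and
apply Lemma \ref{T:flow}, with $\cH=\R$, to each of the three resulting terms.
For families dominated by $M$ this gives
\begin{equation}\label{E:trilinear}
\sum_j\rho_j\frac{\tilde K(x_j,y_j,z_j)^2}{|x_j||y_j||z_j|}\le3\tr(MD).
\end{equation}
Since $P$ commutes with $D$, we may take $\tilde K(x,y,z)=K(x,y,Pz)$. Hence
$\sum\rho_jk(\theta_j)^2\le3\tr(MD)$.

Next let $w_j=w(\theta_j)$, omitting those which vanish. Put
$\Sigma=\sum\rho_j|w_j|^3$ and $M'=\sum\rho_j|w_j|\,w_j\otimes w_j$, so that
$\tr M'=\Sigma$. The matrix $M+M'/27$ dominates both $(\theta_j)$ and
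$(w_j/3)$. Apply \eqref{E:trilinear} to $K$ and the triples
$(\theta_j,\theta_j,w_j/3)$. Since $D\preceq2I$, we get
$\Sigma/3\le3\tr(MD)+2\Sigma/9$, that is, $\Sigma\le27\tr(MD)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\bar A=\E A_1$. The conditional mean $a_1$ predicts $X$ at least as well
as $Y_1/2$ does, so $\bar A\preceq I/2$. The vectors $a_1$ and
$$X'=a_1+(X-a_1)/\sqrt2$$
have covariances $I-\bar A$ and $I-\bar A/2$. Since $\nabla a_1=A_1\preceq I$,
both are $2$-Lipschitz images of the independent pair $(X,Y_1-X)$. By
Proposition \ref{T:KLS}, Lemma \ref{T:smooth} applies to them, and also to
$\mu_1$, with an absolute constant $\lambda$. Define
\begin{align*}
q(\theta)={}&\zeta(a_1,\theta)^2+\zeta(X',\theta)^2+\E\,\zeta(\mu_1,\theta)^2
+\E|w_1(\theta)|^3\\
&+\int_1^\infty\E\big(k_s(\theta)^2+|w_s(\theta)|^3\big)\frac{ds}s.
\end{align*}
Lemmas \ref{T:smooth} and \ref{T:tensor}, together with \eqref{E:budget}, show
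that $\sum\rho_jq(\theta_j)\le C\tr M$ for every dominated family of unit
vectors. By Lemma \ref{T:duality}, it remains to prove that
$\delta(\theta)\le C\sqrt{q(\theta)}$.

Fix $\theta$ and suppose that $q(\theta)\le\epsilon^2$ with $0<\epsilon<1/2$.
We must show that $\E G(W)=\E G(Z)+O(\epsilon)$ whenever $|G|\le1$, where
$W=W_\theta$. By \eqref{E:shift}, replacing $G$ with $G_{\epsilon^2}$ changes
both sides by $O(\epsilon)$. So we may assume that $G$ has bounded derivatives
of all orders and that $|G'|\le1/\epsilon$. Put
$$\alpha_s=\ip{a_s}{\theta},\qquad v_s=\ip{A_s\theta}{\theta},\qquad
\bar v=\E v_1,\qquad F_s=G_{v_s}(\alpha_s).$$
Thus $F_s$ is the integral of $G$ against the normal law with the conditional
mean and variance of $W$. For $S=\epsilon^{-4}$,
\begin{equation}\label{E:end}
|\E G(W)-\E F_S|\le2\epsilon^{-1}S^{-1/2}=2\epsilon.
\end{equation}

\emph{The conditional variance.} The vector $Y_1$ has Poincar\'e constant at
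most $C_0+1$. Hence
$$1-\bar v=\Var\alpha_1\le(C_0+1)\E|A_1\theta|^2\le(C_0+1)\bar v,$$
so that $\bar v\ge c$. In the same way $\Var v_1\le(C_0+1)\E|w_1|^2$. By
H\"older's inequality,
\begin{equation}\label{E:fluct}
\Var v_1+\int_1^S\E|w_s|^2\,\frac{ds}s
\le C\epsilon^{4/3}(1+\log S)^{1/3}\le C\epsilon.
\end{equation}
Let $b=\bar v/2$, and let $\tau$ be the first time $s\in[1,S]$ at which
$sv_s\le b$, or $\tau=S$ if there is none. By \eqref{E:dP},
$$sv_s-\bar v\ge v_1-\bar v+\int_1^sr^{-1/2}\ip{w_r}{dB_r}.$$
Doob's inequality and \eqref{E:fluct} give $\Prob[\tau<S]\le C\epsilon$.
Therefore $\E F_S=\E F_\tau+O(\epsilon)$.

\emph{From time $\tau$ to time $1$.} We have
$d\alpha_s=\ip{A_s\theta}{dB_s}$ and
$dv_s=T_s(\theta,\theta,dB_s)-|A_s\theta|^2ds$. In It\^o's formula for $F_s$
the terms containing $G''$ cancel, and
$$\E F_\tau-\E F_1=\E\int_1^\tau\Big(\frac{k_s}{2s^{5/2}}G_{v_s}'''(\alpha_s)
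+\frac{|w_s|^2}{8s^3}G_{v_s}^{(4)}(\alpha_s)\Big)ds.$$
For $1\le s<\tau$ we have $b/s\le v_s\le1/s$. So the second term contributes
$O(\epsilon)$, by \eqref{E:fluct}. By the Cauchy--Schwarz inequality, the first
also contributes $O(\epsilon)$ provided that
\begin{equation}\label{E:square}
\E\int_1^\tau s^{-4}G_{v_s}'''(\alpha_s)^2\,ds\le C.
\end{equation}

To prove \eqref{E:square}, let $r=b/(2s)$. Then
$G'''_{v_s}=G_r'*\varphi''_{v_s-r}$ and
$|\varphi''_{v_s-r}|\le Cs\,\varphi_{2/s}$, so
$$G'''_{v_s}(\alpha_s)^2\le Cs^2\int G_r'(x)^2\varphi_{2/s}(x-\alpha_s)\,dx.$$
Given $Y_s$, we have $|W-\alpha_s|\le2/\sqrt s$ with probability at least
$3/4$. It follows that
$$\E\varphi_{2/s}(x-\alpha_s)\le C\,\E\varphi_{4/s}(x-W)\le C\psi(x),
\qquad\psi(x)=\frac1{1+x^2}.$$
The last step holds because $\E\varphi_{4/s}(x-W)$ is a centered log-concave
density with variance between $1$ and $5$. After changing variables from $s$ to
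$r$, the left side of \eqref{E:square} is at most a constant times
$$\int_0^1\!\!\int G_r'(x)^2\psi(x)\,dx\,dr\le\int\psi+\frac12\int|\psi''|.$$
Here we used $(G_r')^2=\frac12(G_r^2)''-\partial_r(G_r^2)$ and $|G|\le1$. This
proves \eqref{E:square}. With \eqref{E:end}, we now have
$\E G(W)=\E F_1+O(\epsilon)$.

\emph{Time $1$.} Let $H=G_{\bar v/2}$. Both $H$ and $G_{\bar v}$ have third
derivative bounded by $C$. By \eqref{E:second-diff} and \eqref{E:fluct},
$$\E F_1=2\E H_{v_1/2}(\alpha_1)-\E G_{\bar v}(\alpha_1)+O(\epsilon).$$
The variable $\alpha_1$ is centered with variance $1-\bar v$, so
$$\E G_{\bar v}(\alpha_1)=\E G(Z)+O(\zeta(a_1,\theta)).$$
Next, $\ip{X'}{\theta}=\alpha_1+(W-\alpha_1)/\sqrt2$. Conditioning on $Y_1$
gives
$$\E H_{v_1/2}(\alpha_1)=\E H(\ip{X'}{\theta})+O(\E\,\zeta(\mu_1,\theta)).$$
Finally, $\ip{X'}{\theta}$ is centered with variance $1-\bar v/2$, so
$$\E H(\ip{X'}{\theta})=\E G(Z)+O(\zeta(X',\theta)).$$
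All three errors are $O(\epsilon)$. Hence $\E F_1=\E G(Z)+O(\epsilon)$.
\end{proof}

{\bf Remark:} Lemmas \ref{T:duality} and \ref{T:smooth} alone show that any
isotropic vector with Poincar\'e constant $\lambda$, log-concave or not, has a
frame with $\zeta(X,\theta)\le C\lambda\sqrt{L_3(\theta)}$. Some such hypothesis
is needed, as a scale mixture of standard normal vectors shows.

\begin{proof}[Proof of Proposition \ref{T:sharp}]
Identify $\R^n$ with the symmetric $d\times d$ matrices. Let $k=d+1$, and let
$g_1,\dots,g_k$ be independent standard normal vectors in $\R^d$. The Wishart
matrix $A=\sum g_l\otimes g_l$ has density proportional to $e^{-\tr A/2}$ on
the positive definite cone. Hence $X=(A-kI)/\sqrt{2k}$ is log-concave, and it
is isotropic. If $\theta=v\otimes v$ with $|v|=1$, then $W_\theta$ is a
standardized $\chi^2_k$ variable. Its Edgeworth expansion gives
$d_K(W_\theta,Z)\ge c/\sqrt d$.

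Now let $v$ be uniform on $S^{d-1}$. For a symmetric matrix $u$ with $|u|=1$,
$$\E|\ip{uv}{v}|^3=\frac{\E|\ip{ug_1}{g_1}|^3}{\E|g_1|^6}
\le C\,\frac{|\tr u|^3+1}{d^3}.$$
Any frame satisfies $\frac nm\sum(\tr u_i)^2=d$ and $|\tr u_i|\le\sqrt d$.
Therefore $\E L_3(v\otimes v)\le C(d^{3/2}+n)/d^3\le C/d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:explicit}]
In each case we average the inequality $\delta^2\le CL_3$. For (1), the
inequalities of Khintchine and Jensen give, for $|u|=1$,
$$\E\Big|\sum_l\epsilon_l\theta_l\ip{u}{e_l}\Big|^3
\le C\Big(\sum_l\theta_l^2\ip{u}{e_l}^2\Big)^{3/2}
\le C\sum_l|\theta_l|^3\ip{u}{e_l}^2,$$
and we sum this over the frame. For (2), fix $|u|=1$ and let $t_j=\ip{y_j}{u}$
and $\Sigma=\sum|t_j|^3$. Then
$$\Sigma^2\le\Big|\sum_jt_j|t_j|y_j\Big|^2
\le\sum_jt_j^4+\eta\Big(\sum_jt_j^2\Big)^2\le\Sigma+\eta N^2/n^2.$$
So $\Sigma\le1+\sqrt\eta N/n$, and the average of $L_3(y_j)$ is at most
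$n/N+\sqrt\eta$. For (3), note that $\delta$ is constant on orbits.
\end{proof}

\section{Reflections}\label{S:reflections}

Throughout this section $X$ satisfies the hypotheses of Theorem
\ref{T:general}, and $\theta$ is fixed. We first replace the given frame by a
root system, in which most pairs of vectors are orthogonal.

Join two frame vectors if they are not orthogonal. The connected components
span mutually orthogonal subspaces $E$, which we call blocks, and the frame is
tight on each block. The closed group $\cG$ generated by the reflections is a
product of groups $\cG_E$ acting irreducibly on the blocks. By a theorem of
Eaton and Perlman \cite{EP}, each $\cG_E$ is either finite or the full
orthogonal group of $E$.

If $\cG_E$ is finite, choose one unit normal to each of its reflecting
hyperplanes, and give these vectors equal weights with sum $\dim E$. Otherwise,
choose an orthonormal basis of $E$ on which $|\ip{\theta}{\cdot}|$ is constant,
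with weights $1$. Call the resulting vectors $r_j$ and the weights $\omega_j$.
By Schur's lemma, $\sum\omega_jr_j\otimes r_j=I$. The reflections $\sigma_j$ in
$r_j^\perp$ generate a finite group $\cW\subset\cG$, which permutes the
$\pm r_j$ and preserves the weights. Each $r_j$ lies in the $\cG$-orbit of some
$u_i$; see \cite[\S1.14]{Humphreys} for the finite case.

Write $j\sim k$ if $\ip{r_j}{r_k}\ne0$. From now on $x_j$ means $\ip{x}{r_j}$,
and
$$\Lambda_p(\eta)=\sum_j\omega_j|\eta_j|^p,\qquad
\Delta_jF=\tfrac12(F-F\circ\sigma_j).$$

\begin{lemma}\label{T:roots}
The vectors $r_j$ have the following properties.
\begin{enumerate}
\item For each $j$, $\sum_{k\sim j}\omega_k\le8$. An orthonormal subfamily of
the $r_k$ has at most $8$ members with $k\sim j$.
\item $\Lambda_p(\theta)\le8L_p(\theta)$ for $p=3,4$.
\item There is a random set $J$ such that $(r_j)_{j\in J}$ is orthonormal and
$\omega_j/8\le\Prob[j\in J]\le\omega_j$ for all $j$.
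\item For functions on an orbit of $\cW$, with its uniform measure,
$$|\Cov(F,F')|\le C\sum_j\omega_j\|\Delta_jF\|_{3/2}\|\Delta_jF'\|_3.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we may work in one block, of dimension $d$, and replace
$\theta$ by its projection. For any weighted tight frame of the block, the
weighted sum of the $p$th powers of the coefficients of $\theta$ lies between
$d^{1-p/2}|\theta|^p$ and $|\theta|^p$. The basis chosen in the infinite case
attains the lower bound. This settles that case, and also the case $d\le8$.

By the classification of finite reflection groups \cite[Chapter 2]{Humphreys},
only the following types remain:
\begin{itemize}
\item $A_d$, with roots $e_a-e_b$ in $\R^{d+1}$ and weights $2/(d+1)$;
\item $B_d$, with roots $e_a\pm e_b$ and $e_a$ and weights $1/d$;
\item $D_d$, with roots $e_a\pm e_b$ and weights $1/(d-1)$.
\end{itemize}
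Each $j$ has at most $2d$, $4d$ and $4(d-1)$ neighbors, respectively. Nonzero
inner products of unit roots have modulus at least $1/2$. With Bessel's
inequality, this proves (1).

In type $A_d$, the off-diagonal entries of the frame identity force all roots
to have equal weight, so the two frames agree. In types $B_d$ and $D_d$, any
tight frame of roots gives the same weight $c_{ab}$ to $e_a+e_b$ and $e_a-e_b$.
If $c_a$ is the weight of $e_a$, then also $c_a+\sum_bc_{ab}=1$. Since
$$\tfrac12(|x|^p+|y|^p)\le\Big|\frac{x+y}{\sqrt2}\Big|^p
+\Big|\frac{x-y}{\sqrt2}\Big|^p\le4(|x|^p+|y|^p),$$
both frames give a sum between $\frac12\|\theta\|_p^p$ and $4\|\theta\|_p^p$.
This proves (2).

For (3), give each $j$ an independent exponential clock of rate $\omega_j$. Put
$j$ in $J$ if its clock rings first among those with $k\sim j$. This has
probability $\omega_j/\sum_{k\sim j}\omega_k$, and the denominator is at least
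$\sum_k\omega_k\ip{r_j}{r_k}^2=1$.

For (4), consider $\cL=\sum\omega_j\Delta_j$. It is self-adjoint and commutes
with $\cW$. On an irreducible representation of dimension $N$ it is therefore
the scalar $\sum\omega_jN_j/N$, where $N_j$ is the dimension of the
$(-1)$-eigenspace of $\sigma_j$. If the representation is nontrivial, some
irreducible factor of $\cW$ fixes no nonzero vector. The sum of $N_j$ over the
simple reflections of that factor is then at least $N$. The total weight of a
conjugacy class of reflections equals the number of simple reflections in it.
(There is only one class, except for $B_d$, $F_4$ and the even dihedral groups,
where the two classes have weights $(1,d-1)$, $(2,2)$ and $(1,1)$.) Since $N_j$
is constant on classes, the scalar is at least $1$.

Thus $e^{-t\cL}-\E$ has norm at most $e^{-t}$ on $L_2$. It has norm at most $2$
on $L_1$, because $e^{-t\cL}$ is a Markov operator. By interpolation, $\cL^{-1}$
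has norm at most $C$ on the functions of mean zero in $L_{3/2}$. Now (4)
follows from the identity
$$\Cov(F,F')=\sum_j\omega_j\E\big[(\cL^{-1}\Delta_jF)\,\Delta_jF'\big].\qedhere$$
\end{proof}

Two computations are common to both theorems. They hold for any
$\cW$-invariant law with enough moments.

The first refines the exchangeable pair argument of \cite{MM}. For
$\eta\in\R^n$ put
$$b_j=\eta_jX_j,\qquad W=\ip{X}{\eta}=\sum_j\omega_jb_j,\qquad
Q=\sum_j\omega_jb_j^2,\qquad\cT F=\sum_j\omega_jb_j\Delta_jF.$$
Under $\sigma_j$, the variable $b_j$ is odd and $W-b_j$ is even. Hence
$\E[WF]=\E\cT F$, and in particular $\E W^2=\E Q$. Splitting $F$ and
$e^{\ii tb_j}$ into even and odd parts gives
\begin{align*}
&\E\big[(b_jF-\ii tb_j^2F-b_j\Delta_jF)e^{\ii tW}\big]\\
&\quad=\E\Big[e^{\ii t(W-b_j)}\Big(\ii(F-\Delta_jF)\,b_j(\sin tb_j-tb_j\cos tb_j)
+t(\Delta_jF)\,b_j^2\sin tb_j\Big)\Big].
\end{align*}
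Let $f_F(t)=\E[Fe^{\ii tW}]$. Since $|\sin x-x\cos x|\le\min\{x^2,|x|^3\}$,
summing over $j$ shows that for $p=3$ and $p=4$,
\begin{equation}\label{E:ode}
|f_F'+tf_{FQ}-\ii f_{\cT F}|\le\sum_j\omega_j
\E\big[|t|^{p-1}|F||b_j|^p+t^2|\Delta_jF||b_j|^3\big].
\end{equation}
We use this together with the remark that if $f'+atf=g$ with $a\ge0$, then
$|f(t)-f(0)e^{-at^2/2}|\le\big|\int_0^t|g|\big|$.

The second computation extracts smoothness from orthogonal reflections. Take
$\eta=\theta$, let $(r_j)_{j\in J}$ be orthonormal, and put
$$V=\sum_{j\in J}b_j^2,\qquad\bar V=\E V,\qquad
\theta^0=\theta-\sum_{j\in J}\theta_jr_j,\qquad
\theta^1=\theta^0+\frac1{\sqrt2}\sum_{j\in J}\theta_jr_j.$$
Both $\theta^0$ and $\theta^1$ lie in the convex hull of the orbit $\cW\theta$.
Write $W^0$ and $W^1$ for the corresponding functionals of $X$. Given $W^0$ and
$(|b_j|)_{j\in J}$, the signs of these $b_j$ are independent and symmetric. In
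particular $\Var W^0=\Var W-\bar V$ and $\Var W^1=\Var W-\bar V/2$.

Suppose that $\bar V\ge c$ and $|G|\le1$. Replacing the signs one at a time by
normal variables gives, for $p=3,4$,
$$\E G_{\bar V/2}(W^1)=\E G_{(V+\bar V)/2}(W^0)
+O\Big(\sum_{j\in J}\E|b_j|^p\Big).$$
So by \eqref{E:second-diff},
\begin{equation}\label{E:reduce}
\begin{split}
\E G_V(W^0)={}&2\E G_{\bar V/2}(W^1)-\E G_{\bar V}(W^0)\\
&+O\Big(\E\min\{1,(V-\bar V)^2\}+\sum_{j\in J}\E|b_j|^p\Big).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:general}]
Let $\E_o$ denote expectation given the $\cW$-orbit of $X$, and let $\Pi_E$ be
the projection onto a block $E$. By the construction of the $r_j$,
$$s^2:=\E_oW_\theta^2=\sum_E\frac{|\Pi_E\theta|^2|\Pi_EX|^2}{\dim E}.$$
This is also the average of $Q_\theta$ over the $\cG$-orbit of $X$. Hence
$\E s^2=1$ and $\Var s^2\le\Var Q_\theta$. Put
$$\beta(\eta)=\sum_j\omega_j|\eta_j|^3\E_o|X_j|^3,\qquad\beta=\beta(\theta).$$
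The function $\beta(\eta)$ is convex and $\cW$-invariant, and
$\E\beta\le8\gamma L_3(\theta)$.

Let $G$ be the indicator of a half-line. Taylor's theorem gives
$|\E G_{s^2}(0)-G_1(0)|\le C\Var s^2$, and
$\Prob[|s^2-1|>1/2]\le4\Var s^2$. It therefore suffices to show that
\begin{equation}\label{E:orbit}
\E_oG(W_\theta)=G_{s^2}(0)+O(\beta)
\end{equation}
on each orbit with $|s^2-1|\le1/2$. Fix such an orbit, and take all
expectations and norms on it.

For any $\eta$ we have $|\Delta_je^{\ii tW}|\le|tb_j|$ and
$\|\Delta_jQ\|_{3/2}\le\sum_{k\sim j}\omega_k\|b_k\|_3^2$. Parts (4) and (1) of
Lemma \ref{T:roots} give $|\Cov(Q,e^{\ii tW})|\le C|t|\beta(\eta)$. So
\eqref{E:ode}, with $F=1$ and $p=3$, yields
\begin{equation}\label{E:cf3}
\big|\E e^{\ii tW}-e^{-t^2\E W^2/2}\big|\le C|t|^3\beta(\eta).
\end{equation}

Now take $\eta=\theta$. For the random set in Lemma \ref{T:roots}, the sum
$\sum_{j\in J}\big(\E b_j^2-\E|b_j|^3/(32\beta)\big)$ has mean at least
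$s^2/8-1/32\ge1/32$. Since $\bar V\le s^2\le2$, we may fix $J$ with
$$\bar V\ge1/32,\qquad\sum_{j\in J}\E|b_j|^3\le64\beta.$$
Let $F$ be $V-\bar V$ truncated to $[-1,1]$. Then
$|\Delta_jF|\le|\Delta_jV|^{1/2}$, and Lemma \ref{T:roots} gives
\begin{align*}
\E\min\{1,(V-\bar V)^2\}\le\Cov(V,F)
&\le C\sum_j\omega_j\|\Delta_jV\|_{3/2}^{3/2}\\
&\le C\sum_j\omega_j\sum_{k\in J,\,k\sim j}\E|b_k|^3\le C\beta.
\end{align*}
In particular $\Prob[V<\bar V/2]\le C\beta$. The Berry--Esseen theorem, applied
to the signs of the $b_j$, now shows that
$\E G(W_\theta)=\E G_V(W^0)+O(\beta)$.

We have $\beta(\theta^0),\beta(\theta^1)\le\beta$. By \eqref{E:cf3} and Fourier
inversion, both $\E G_{\bar V/2}(W^1)$ and $\E G_{\bar V}(W^0)$ differ from
$G_{s^2}(0)$ by at most $C\beta\int t^2e^{-\bar Vt^2/4}dt\le C\beta$. So
\eqref{E:reduce} proves \eqref{E:orbit}.
\end{proof}

The proof of Theorem \ref{T:logconcave} needs an expansion to one more order,
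and a second order version of \eqref{E:shift}.

\begin{lemma}\label{T:expansion}
Suppose that $X$ is log-concave and $|\eta|\le1$. Let
$\kappa(\eta)=\E\ip{X}{\eta}^3$. Then $|\kappa(\eta)|\le C\Lambda_3(\eta)$.
Moreover, the function
$$\E e^{\ii t\ip{X}{\eta}}-e^{-|\eta|^2t^2/2}\big(1-\ii\kappa(\eta)t^3/6\big)$$
and its derivative are bounded by $C(1+|t|)^C\Lambda_4(\eta)$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_4(\eta)$, so that $\Lambda_3(\eta)^2\le\Lambda\le1$. For
any numbers $y_j$, tightness gives
$|\sum\omega_jy_jr_j|^2\le\sum\omega_jy_j^2$. Hence, by Proposition
\ref{T:KLS},
$$\Var Q\le4C_0\,\E\Big|\sum_j\omega_j\eta_j^2X_jr_j\Big|^2\le C\Lambda.$$
Let
$$R=\cT Q=\sum_{j\sim k}\omega_j\omega_k\,\eta_j\eta_k^2\,X_j\Delta_j(X_k^2).$$
The polynomial $X_j\Delta_j(X_k^2)$ has bounded moments. It depends only on
$X_j$ and $X_k$, so $\Delta_l$ annihilates it unless $l\sim j$ or $l\sim k$. By
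Lemma \ref{T:roots}(1) and the inequality of arithmetic and geometric means,
$$\|R\|_2\le C\Lambda_3(\eta),\qquad\|\cT R\|_1\le C\Lambda.$$
Also $\Delta_j(W^2)=2b_j(W-b_j)$, so
$$\kappa(\eta)=\E\cT(W^2)=2\E[QW]=2\E R.$$
This proves the first claim.

Let $e(t)=e^{-|\eta|^2t^2/2}$ and $\tilde Q=Q-|\eta|^2$. Write $O^*(x)$ for a
quantity bounded by $C(1+|t|)^Cx$. By \eqref{E:ode} with $p=4$,
$$f_F'+|\eta|^2tf_F=-tf_{F\tilde Q}+\ii f_{\cT F}+O^*(\Lambda)$$
for each of $F=1$, $F=R-\E R$ and $F=\tilde Q$. The first choice gives
$f_1=e+O^*(\sqrt\Lambda)$. The second gives $f_{R-\E R}=O^*(\Lambda)$, and hence
$f_R=e\,\E R+O^*(\Lambda)$. The third then gives
$f_{\tilde Q}=\ii te\,\E R+O^*(\Lambda)$. Returning to $F=1$, we get
$$f_1'+|\eta|^2tf_1=-\ii t^2e\,\E R+O^*(\Lambda).$$
Integrating this equation proves the second claim.
\end{proof}

\begin{lemma}\label{T:smoothing}
Let $p$ be a log-concave density with mean $0$ and variance $1$, and let
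$\delta=\|p-\varphi\|_1$. Then
$$\|p(\cdot+y)+p(\cdot-y)-2p\|_1\le C\big(y^2+|y|\sqrt\delta\big).$$
\end{lemma}

\begin{proof}
The case $\delta=0$ is clear, and by \eqref{E:shift} we may assume that
$\delta$ is small. Define $\rho>0$ by $\varphi(\rho)=\sqrt\delta$. Then
$\varphi(\rho+4)>2\delta$. So every unit interval in $[-\rho-4,\rho+4]$
contains a \emph{good} point, one at which $\varphi/2\le p\le2\varphi$.

Write $p=e^{-\Psi}$, and let $|x|\le\rho+1$. Compare $\Psi'(x)$ with the slope
of the chord between good points in $[x,x+1]$ and $[x+2,x+3]$, and similarly on
the left. By convexity, $|\Psi'(x)|\le|x|+4$.

Let $\mathcal I$ be an interval whose endpoints are good points in
$[-\rho-1,-\rho]$ and $[\rho,\rho+1]$. At these points $p\le2\sqrt\delta$, so
$\mathcal I$ contains the mode. The measure $p'$ thus has total mass at most
$4\sqrt\delta$ in absolute value outside $\mathcal I$. On $\mathcal I$ we have
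$|p'|\le C$ and, as measures, $p''\le p\,(\Psi')^2\le p\,(|x|+4)^2$. So the
function $p'1_{\mathcal I}$ has total variation at most $C$. The lemma follows
on inserting this decomposition of $p'$ in
$$p(\cdot+y)+p(\cdot-y)-2p=\int_0^y\big(p'(\cdot+z)-p'(\cdot+z-y)\big)\,dz.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:logconcave}]
Let $\Lambda=\Lambda_4(\theta)\le8L_4(\theta)$ and $\kappa=\kappa(\theta)$. The
first inequality of the theorem follows from Lemma \ref{T:expansion} at $t=1$.
The last follows from the same lemma, Lemma \ref{T:roots}(2) and $L_4\le L_3$.
We prove the middle one, using the standard bound
\begin{equation}\label{E:L1}
\|g\|_1\le C\big(\|\hat g\|_2+\|\hat g\,'\|_2\big).
\end{equation}

For the random set in Lemma \ref{T:roots}, the sum
$\sum_{j\in J}\big(\theta_j^2-\theta_j^4/(16\Lambda)\big)$ has mean at least
$1/16$. So we may fix $J$ with
$$\frac1{16}\le\bar V=\sum_{j\in J}\theta_j^2\le1,\qquad
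\sum_{j\in J}\theta_j^4\le16\Lambda.$$
Proposition \ref{T:KLS} gives $\Var V\le C\Lambda$.

By convexity, $\Lambda_4(\theta^0),\Lambda_4(\theta^1)\le\Lambda$. Lemma
\ref{T:expansion} and \eqref{E:L1} show that the density of
$W^0+\bar V^{1/2}Z$ is within $C\Lambda$ of
$\varphi-\kappa(\theta^0)\varphi'''/6$ in $L_1$. Likewise the density of
$W^1+(\bar V/2)^{1/2}Z$ is within $C\Lambda$ of
$\varphi-\kappa(\theta^1)\varphi'''/6$. Since
$$\E\Big(W^0+\lambda\sum_{j\in J}b_j\Big)^3=\E(W^0)^3+3\lambda^2\E[W^0V],$$
we have $2\kappa(\theta^1)-\kappa(\theta^0)=\kappa$. So \eqref{E:reduce} gives,
for all $|G|\le1$,
\begin{equation}\label{E:mixture}
\E G_V(W^0)=\E G(Z)+O(|\kappa|+\Lambda).
\end{equation}

To compare this with $W_\theta$, we smooth the sum of random signs, following
Klartag \cite[Section 6]{K09}. Let $\Gamma$ be an independent symmetric variable
whose characteristic function $\chi$ is smooth and supported in $[-1,1]$. Let
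$h^2=C_1\Lambda$, and put
$$\psi(x)=\min\{|x|,(h-|x|)_+\}^2,\qquad U=\sum_{j\in J}\psi(b_j).$$
We have $0\le x^2-\psi(x)\le4x^4/h^2$, so $\E U\ge1/32$ if the constant $C_1$
is large enough. Also $|\psi'(x)|\le2|x|$, so $\Var U\le C\Lambda$ by
Proposition \ref{T:KLS}. Hence $\Prob[U<1/64]\le C\Lambda$.

Condition on $W^0$ and the $|b_j|$, and suppose that $U\ge1/64$. For
$|t|\le1/h$, both $|\cos tb_j|$ and $e^{-t^2b_j^2/2}$ are at most
$e^{-t^2\psi(b_j)/2}$. Since $t^2\psi\le1/4$, a product of such factors over
$J$, with at most two omitted, is at most $Ce^{-t^2/128}$. The difference
$\cos tb_j-e^{-t^2b_j^2/2}$ and its derivative are $O(t^4b_j^4)$ and
$O(|t|^3b_j^4)$. Each single factor has derivative at most $|t|b_j^2$, and
$\chi(ht)-1$ and its derivative are $O(h^2t^2)$ and $O(h^2|t|)$. Replacing the
factors one at a time, we find that
$$\chi(ht)\prod_{j\in J}\cos tb_j-e^{-Vt^2/2}$$
and its derivative are bounded, for all real $t$, by
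$$C(1+V)\Big(h^2+\sum_{j\in J}b_j^4\Big)(1+|t|)^Ce^{-t^2/128}.$$
Apply \eqref{E:L1} and take expectations. This gives
$$\E G(W_\theta+h\Gamma)=\E G_V(W^0)+O(\Lambda).$$

Finally, $\Gamma$ is symmetric, so Lemma \ref{T:smoothing} shows that
$$d_{TV}(W_\theta,W_\theta+h\Gamma)\le C\big(h^2+h\sqrt{\delta(\theta)}\big).$$
With \eqref{E:mixture}, we obtain
$\delta(\theta)\le C\big(|\kappa|+\Lambda+\sqrt{\Lambda\delta(\theta)}\big)$,
and therefore $\delta(\theta)\le C(|\kappa|+\Lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:examples}]
For (1), use the standard basis and note that $\E W_\theta^3=0$. For (2), the
normalized differences $v_i-v_j$ form a normalized tight frame whose
reflections preserve the law of $X$ \cite{MM}. For this frame,
$L_4(\theta)\le4\sum\ip{\theta}{v_i}^4$. The moment $\E W_\theta^3$ is a
symmetric cubic form in the numbers $\ip{\theta}{v_i}$, which sum to zero. So
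it is a multiple of $\sum\ip{\theta}{v_i}^3$. This sum equals $1-n^{-2}$ at
$\theta=v_1$, so the multiplier is bounded by an absolute constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
K.~Balasubramanian and S.~Kasiviswanathan.
A dimension-free bound on the Poincar\'e constant of isotropic log-concave
measures. Preprint, arXiv:2610.07728, 2026.

\bibitem{Barbour}
A.~D. Barbour. Stein's method for diffusion approximations.
{\em Probab. Theory Related Fields}, 84:297--322, 1990.

\bibitem{BC}
F.~Barthe and D.~Cordero-Erausquin. Invariances in variance estimates.
{\em Proc. Lond. Math. Soc.}, 106:33--64, 2013.

\bibitem{BKL}
P.~Bizeul, B.~Klartag, and J.~Lehec.
Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture.
Preprint, arXiv:2610.05474, 2026.

\bibitem{BCG}
S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze.
Normal approximation for weighted sums under a second-order correlation
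condition. {\em Ann. Probab.}, 48:1202--1219, 2020.

\bibitem{Bolthausen}
E.~Bolthausen. An estimate of the remainder in a combinatorial central limit
theorem. {\em Z. Wahrsch. Verw. Gebiete}, 66:379--386, 1984.

\bibitem{BGVV}
S.~Brazitikos, A.~Giannopoulos, P.~Valettas, and B.-H. Vritsiou.
{\em Geometry of Isotropic Convex Bodies}. American Mathematical Society, 2014.

\bibitem{CCKS}
A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor, and J.~J. Seidel.
$\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean
line-sets. {\em Proc. London Math. Soc.}, 75:436--480, 1997.

\bibitem{CFP}
T.~A. Courtade, M.~Fathi, and A.~Pananjady.
Existence of Stein kernels under a spectral gap, and discrepancy bounds.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55:777--790, 2019.

\bibitem{EP}
M.~L. Eaton and M.~D. Perlman. Generating $O(n)$ with reflections.
{\em Pacific J. Math.}, 73:73--80, 1977.

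\bibitem{Eldan}
R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic
localization scheme. {\em Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{EMZ}
R.~Eldan, D.~Mikulincer, and A.~Zhai.
The CLT in high dimensions: quantitative bounds via martingale embedding.
{\em Ann. Probab.}, 48:2494--2524, 2020.

\bibitem{Fathi}
M.~Fathi. Higher-order Stein kernels for Gaussian approximation.
{\em Studia Math.}, 256:241--258, 2021.

\bibitem{GS}
L.~Goldstein and Q.-M. Shao.
Berry--Esseen bounds for projections of coordinate symmetric random vectors.
{\em Electron. Commun. Probab.}, 14:474--485, 2009.

\bibitem{Goetze}
F.~G\"otze. On the rate of convergence in the multivariate CLT.
{\em Ann. Probab.}, 19:724--739, 1991.

\bibitem{Humphreys}
J.~E. Humphreys. {\em Reflection Groups and Coxeter Groups}.
Cambridge University Press, 1990.

\bibitem{K07}
B.~Klartag. A central limit theorem for convex sets.
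{\em Invent. Math.}, 168:91--131, 2007.

\bibitem{K09}
B.~Klartag. A Berry--Esseen type inequality for convex bodies with an
unconditional basis. {\em Probab. Theory Related Fields}, 145:1--33, 2009.

\bibitem{K26}
B.~Klartag. Revisiting the Bobkov--Chistyakov--G\"otze theorem on
approximately Gaussian marginals. Preprint, arXiv:2610.16740, 2026.

\bibitem{KL}
B.~Klartag and J.~Lehec. Isoperimetric inequalities in high-dimensional convex
sets. {\em Bull. Amer. Math. Soc.}, 62, 2025.

\bibitem{MM}
E.~S. Meckes and M.~W. Meckes.
The central limit problem for random vectors with symmetries.
{\em J. Theoret. Probab.}, 20:697--720, 2007.

\bibitem{M09}
M.~W. Meckes. Gaussian marginals of convex bodies with symmetries.
{\em Beitr\"age Algebra Geom.}, 50:101--118, 2009.

\bibitem{TYD}
P.~Tian, F.~Yang, and P.~Ding.
Stratified permutational Berry--Esseen bounds and their applications to
statistics. Preprint, arXiv:2503.13986, 2025.

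\end{thebibliography}

\end{document}
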